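\documentclass[12pt]{amsart}

\usepackage{amssymb,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bM}{\mathbf M}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\MT}{\mathbf{MTSO}(2)}
\newcommand{\Cok}{\operatorname{Cok}J}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\prong}{prong}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Kos}{Kos}

\title[Stable torsion of strata]{Stable torsion in the cohomology of strata of abelian differentials}
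\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A stratum of abelian differentials with many simple zeros has no rational cohomology in low positive degrees, and Tosteson asked for a computation of the torsion. We determine the mod $2$ cohomology ring in his stable range, for every signature. It is a free module over the cohomology of $\cM_g$, and it is presented by relations that come from the Poincar\'e--Hopf theorem. At odd primes we determine the mod $p$ cohomology groups for every signature when the zeros of higher order are labelled, and under a condition on their multiplicities when they are not. We also compute the integral Picard group.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a partition of $2g-2$ in which $j$ occurs $m_j$ times. Let $\cH_{g,\mu}$ be the stack of genus $g$ curves with an abelian differential whose zeros have the orders listed in $\mu$. Tosteson \cite{Tosteson} and Chen--Larson \cite{ChenLarson} proved that $H^i(\cH_{g,\mu},\bbQ)=0$ for $0<i\le N$, where
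\[ N:=\lfloor m_1/2-2g/3\rfloor. \]
We assume that $N\geq 1$, and call the degrees $\le N$ the \textbf{stable range}.

The stable cohomology in positive degrees is therefore entirely torsion. Tosteson proved an $h$-principle that turns its computation into a problem in homotopy theory. He solved that problem at an odd prime $p$ when the zeros of higher order have distinct orders, none congruent to $-1$ modulo $p$, and he asked for the answer in general. In this paper we give the answer modulo $2$, and in most cases modulo odd primes.

\subsection*{The stable mod $2$ cohomology}
At a zero of order $j$, the leading term of the differential is a $(j+1)$st power of a cotangent vector in $j+1$ ways. These vectors are the \textbf{prongs} at the zero. The zeros and their prongs are classified by a map $\prong:\cH_{g,\mu}\to BG_\mu$, where
\[ G_\mu:=\prod_{j\geq1}G_j,\qquad G_j:=C_{j+1}\wr S_{m_j}, \]
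and $C_n$ is the group of $n$th roots of unity. So there are two sources of cohomology classes on the stratum: the moduli space $\cM_g$ and the finite group $G_\mu$.

The two sources are related. Write $Q=\Omega^\infty\Sigma^\infty$, and let $\bQ$ be the component of degree $2-2g$ in $Q(\bbP^\infty_+)$. The Becker--Gottlieb transfer \cite{BeckerGottlieb} of the universal curve, followed by the classifying map of its vertical tangent bundle, is a map $\cM_g\to\bQ$. It is the Euler characteristic of the family. The Poincar\'e--Hopf theorem expresses it on the stratum as a sum of local indices, which is a map $\ind:BG_\mu\to\bQ$ (see \S\ref{sec:index}). Modulo $2$, this accounts for all classes and all relations.

\begin{thm}\label{modTwo}
For every $\mu$, the natural map of rings
\[ H^*(\cM_g,\bbF_2)\otimes_{H^*(\bQ,\bbF_2)}H^*(G_\mu,\bbF_2)\longrightarrow H^*(\cH_{g,\mu},\bbF_2) \]
is an isomorphism in the stable range. In this range there is also an isomorphism of $H^*(\cM_g)$-modules, with $\bbF_2$ coefficients,
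\[ H^*(\cH_{g,\mu})\cong H^*(\cM_g)\otimes H^*\big(Q(S^1\vee S^3\vee S^5\vee\cdots)\big)\otimes H^*(G_\mu/G_1). \]
\end{thm}

Each factor is known. The first was computed by Galatius \cite{Galatius}, and the other two are in \cite[\S I.4]{CLM}. For example, the Poincar\'e series of the middle factor is
\[ \prod_{n\text{ odd}}\ \prod_{s\geq0}\ \prod_{1\le i_1\le\dots\le i_s}\big(1-t^{\,i_1+2i_2+\dots+2^{s-1}i_s+2^sn}\big)^{-1}. \]
The following consequence contrasts with the rational case, where every stable class of positive degree on $\cM_g$ dies on the stratum.

\begin{cor}
The map $H^*(\cM_g,\bbF_2)\to H^*(\cH_{g,\mu},\bbF_2)$ is injective in the stable range.
\end{cor}

\subsection*{The stable cohomology at odd primes}
Fix an odd prime $p$, and call $j$ \textbf{resonant} if $p$ divides $j+1$. The set of zeros forms a covering space of $BG_\mu$, which carries the first Chern class $\psi$ of the cotangent line. Let $s_i\in H^{2i}(G_\mu,\bbF_p)$ be the transfer of $\psi^i$, that is, the $i$th power sum of the $\psi$ classes. Put
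\[ I_p:=\{\,i\geq1 \mid i\equiv-1 \bmod (p-1),\ p\nmid i\,\}, \]
and let $\Kos(G_\mu)$ be the cohomology of the Koszul complex
\[ H^*(G_\mu,\bbF_p)\otimes\Lambda[y_i\mid i\in I_p],\qquad |y_i|=2i-1,\qquad dy_i=s_i. \]
Let $\Gamma_p$ be a divided power algebra with one generator of degree $2i$ for each $i\in I_p$. Let $\Cok$ be Sullivan's cokernel of $J$ space at $p$.

\begin{thm}\label{oddPrimes}
Let $p$ be odd, and take cohomology with $\bbF_p$ coefficients.
\begin{enumerate}
\item Let $j$ be resonant. Both statements of Theorem \ref{modTwo} hold in degrees $\le\min(N,m_j-1)$, with $G_j$ in place of $G_1$.
\item Suppose that $m_j<p$ for every resonant $j$. In the stable range there is an isomorphism of graded vector spaces
\[ H^*(\cH_{g,\mu})\cong\Kos(G_\mu)\otimes\Gamma_p\otimes H^*(\Omega^2\Cok), \]
and the kernel of $\prong^*$ is the ideal $(s_i\mid i\in I_p)$.
\end{enumerate}
\end{thm}

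The last two factors in (2) do not depend on $\mu$. When there are no resonant zeros, they combine with $\Lambda[y_i]$ to give the factor $H^*(\Omega^2_0QS^0)$ that appears in \cite{Tosteson}. For a first example with a resonant zero, take $\mu=(p-1,1^{2g-1-p})$. Then
\[ \Kos(G_\mu)=H^*(S_{m_1})\otimes\Lambda[u]\otimes\bbF_p[\psi]/(\psi^{p-2})\otimes\Lambda[y_i\mid i\in I_p,\ i>p-2], \]
where $|u|=1$.

\begin{remark}\label{labelled}
One may label the zeros of order $>1$, as in \cite{ChenLarson}. This replaces $G_j$ by $C_{j+1}^{m_j}$ for $j>1$. Theorem \ref{modTwo} and Theorem \ref{oddPrimes}(2) then hold with no hypothesis on the $m_j$. For these strata we therefore obtain the stable mod $p$ cohomology for every signature and every prime.
\end{remark}

\subsection*{The integral Picard group}
Each character of $G_\mu$ defines a line bundle on the stratum. Let $\Psi$ be the character that corresponds to the tensor product of the cotangent lines at the zeros. Let $\chi$ be the sign of the action on the zeros times the sign of the action on the prongs. Let $\lambda$ be the Hodge class.

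\begin{thm}\label{picard}
For $m_1\geq4g/3+6$ we have
\[ \Pic(\cH_{g,\mu})=\big(\bbZ\lambda\oplus\Hom(G_\mu,\bbC^*)\big)\big/\langle\,12\lambda+\Psi,\ \chi\,\rangle. \]
In particular, for $g\geq12$ the Picard group of the principal stratum is cyclic of order $24$, generated by $\lambda$.
\end{thm}

\subsection*{A Poincar\'e--Hopf square for strata}
All of these results follow from one integral statement. Let $\bM$ be the component of $\Omega^\infty\MT$ that receives the Madsen--Weiss map from $\cM_g$. Let $X_1$ be the component of degree $m_1$ in $Q(BC_{2+})$, which receives the Barratt--Priddy--Quillen map from $BG_1$. Put $G':=\prod_{j>1}G_j$.

\begin{defn}\label{defY}
Let $Y_\mu$ be the homotopy pullback
\[\begin{tikzcd}
Y_\mu\arrow[r]\arrow[d] & X_1\times BG'\arrow[d,"\ind"]\\
\bM\arrow[r,"e"] & \bQ,
\end{tikzcd}\]
where $e$ and $\ind$ are the Euler map and the index map of \S\ref{sec:index}.
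\end{defn}

\begin{thm}\label{square}
The forgetful map and the prong map lift to a map $\cH_{g,\mu}\to Y_\mu$, which is an isomorphism on integral homology in the stable range.
\end{thm}

\subsection{Proof method and structure of paper}
A differential is a framing with singularities at its zeros. In \S\ref{sec:index} we build a tangential structure by attaching one disc bundle for each order of vanishing, and we compute the index of a zero as a map of spectra. In \S\ref{sec:square} we combine this with Tosteson's $h$-principle to prove Theorem \ref{square}.

In \S\ref{sec:computation} we compute the cohomology of $Y_\mu$. If many zeros have an order $j$ with $p\mid j+1$, the index map is surjective on mod $p$ homology and the Leray--Hirsch theorem applies. For $p=2$ the simple zeros always put us in this case. If there are few such zeros, we use the $J$-homomorphism to reduce to a pullback along $\ell\psi^\ell-1:BU\to BU$, whose cohomology we find with Witt vectors.

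\subsection{Relation to other work}
The algebro-geometric input is Tosteson's $h$-principle \cite{Tosteson}. We also use his prong fibration and his application of the theorems of Randal-Williams \cite{RW} and Galatius--Madsen--Tillmann--Weiss \cite{GMTW}. These are recalled in Theorem \ref{input}.

The evaluation of a transfer at the zeros of a vector field is classical \cite{BrumfielMadsen}. The map $\cM_g\to Q(\bbP^\infty_+)$ was studied by Madsen--Tillmann \cite{MadsenTillmann}. Galatius \cite{Galatius} computed the mod $p$ homology of $\bM$ from the circle transfer and its relation to the $J$-homomorphism, and we use the same relation. The pullback along an Adams operation is modelled on Quillen's work on finite general linear groups \cite{Quillen}.

Two features of our answers have known counterparts. On the stratum $\kappa_i=-s_i$, so the vanishing of $s_i$ for $i\in I_p$ follows from the divisibility theorem of Galatius--Madsen--Tillmann \cite{GMT}. What Theorem \ref{oddPrimes}(2) adds on this point is that there are no further relations. The group $\bbZ/24$ occurs as the abelianization of framed mapping class groups in \cite{RWframed}.

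\subsection{Further questions}

\subsubsection*{The remaining torsion}
Our results do not settle Tosteson's question in full. For unlabelled strata and odd $p$, they leave open the case where the largest resonant multiplicity $m$ satisfies $p\le m\le N$, in the degrees from $m$ to $N$. Also, mod $p$ cohomology gives the number of cyclic $p$-primary summands of the integral cohomology, but not their orders. Can these be computed from Theorem \ref{square}?

\subsubsection*{Strata with few simple zeros}
We do not enlarge the stable range. Some hypothesis on $\mu$ is needed, since Chen \cite[Corollary 1.9]{Chen} has found a non-tautological rational divisor class for $\mu=(2g-4,1,1)$ in every genus $g\geq5$. How should the square be modified for such strata?

\subsection{Notation}
\begin{itemize}
\item Stacks are replaced by their homotopy types. Fibers and pullbacks are homotopy fibers and homotopy pullbacks.
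\item $L$ is the universal Hermitian line bundle on $\bbP^\infty$, and $K$ is its dual. They play the roles of the tangent and cotangent lines. We write $D(-)$ and $S(-)$ for unit disc and sphere bundles.
\item For a space $A$ over $\bbP^\infty$, the Thom spectrum of $-L$ is $A^{-L}$. Thus $\MT=(\bbP^\infty)^{-L}$. The sphere spectrum is $\bbS$, and its homotopy groups are $\pi_*^s$.
\item $Z_j:=S(K^{j+1})$. Since $S(K)$ is contractible, the covering $S(K)\to Z_j$ identifies $Z_j$ with $BC_{j+1}$.
\item $X_j$ is the component of degree $m_j$ in $Q(Z_{j+})$, and $\beta_j:BG_j\to X_j$ is the Barratt--Priddy--Quillen map. We identify the components of an infinite loop space by translation.
\item $P_A(t)$ is the Poincar\'e series of $H^*(A,\bbF_p)$.
\end{itemize}

\section{The index of a zero}\label{sec:index}

\subsection{Framings with singularities}
Near a zero of order $j$ with leading term $t$, a differential is modelled by $v\mapsto t(v^{\otimes j})$. We use this model as an attaching map.

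\begin{defn}
Let $D_j:=D(L)\times_{\bbP^\infty}Z_j$, and define $\sigma:D_j\to D(K)$ by $\sigma(v,t)=t(v^{\otimes j})$. For a finite set $E$ of positive integers, let
\[ \Theta_E:=S(K)\cup\bigsqcup_{j\in E}D_j, \]
where $D_j$ is attached along $\sigma:\partial D_j\to S(K)$. We write $\Theta_1$ for $\Theta_{\{1\}}$.
\end{defn}

The formulas $a\mapsto(a,0)$ on $S(K)$ and $(v,t)\mapsto(t(v),\sqrt{1-|v|^2}\,t)$ on $D_1$ give a homeomorphism $\Theta_1\cong S(K\oplus K^2)$. So $\Theta_1$ is the tangential structure of nonvanishing $1$-jets used in \cite{Tosteson}.

The metric gives a real isomorphism $K\cong L$. The pair $(D(K),S(K))$ therefore yields a cofiber sequence
\begin{equation}\label{cofiber}
\bbS^{-2}\longrightarrow\MT\xrightarrow{\ e\ }\Sigma^\infty\bbP^\infty_+\xrightarrow{\ w\ }\bbS^{-1}.
\end{equation}
We use the following standard facts about it; see \cite{MadsenTillmann,Galatius,MadsenWeiss,Wahl}.
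\begin{itemize}
\item The map $w$ is the circle transfer, up to sign. Its restriction to a point is $\eta\in\pi_1^s$.
\item The composite $\cM_g\to\bM\xrightarrow{e}\bQ$ is the transfer described in the introduction. The first map is a homology isomorphism in degrees $\le(2g-2)/3$.
\item The map $e$ is injective on $\pi_0$. The space $\bM$ is simply connected, and $\lambda$ identifies $\pi_2\bM$ with $\bbZ$.
\end{itemize}

Collapsing $S(K)$ gives a map
\[ c:\Theta_E^{-L}\to\bigvee_{j\in E}Z_j^{L-L}=\bigvee_{j\in E}\Sigma^\infty Z_{j+}. \]
The map of pairs $\sigma:(\Theta_E,S(K))\to(D(K),S(K))$ induces a map of quotients, which we call the \textbf{index map}. Its components are denoted $\ind_j:\Sigma^\infty Z_{j+}\to\Sigma^\infty\bbP^\infty_+$. The maps called $\ind$ in the introduction are the sums of the maps $\Omega^\infty\ind_j$, with $\beta_j$ inserted for each factor $BG_j$.

\begin{prop}\label{cartesian}
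The following square of spectra is a pullback.
\[\begin{tikzcd}
\Theta_E^{-L}\arrow[r,"c"]\arrow[d,"\sigma"'] & \bigvee_{j\in E}\Sigma^\infty Z_{j+}\arrow[d,"\ind"]\\
\MT\arrow[r,"e"] & \Sigma^\infty\bbP^\infty_+
\end{tikzcd}\]
\end{prop}

\begin{proof}
Both rows have fiber $S(K)^{-L}$, and $\sigma$ is the identity on $S(K)$.
\end{proof}

\subsection{Computing the index}
Let $\iota_j:Z_j\to\bbP^\infty$ be the projection. Let $\tau_j$ be the composite
\[ \Sigma^\infty Z_{j+}\to\Sigma^\infty S(K)_+\simeq\bbS\to\Sigma^\infty Z_{j+} \]
of the transfer and the projection for the covering $S(K)\to Z_j$. The next lemma says that the index of a zero is the zero itself minus its set of prongs.

\begin{lem}\label{indexFormula}
We have $\ind_j\simeq\iota_j\circ(1-\tau_j)$. Consequently:
\begin{enumerate}
\item $\ind_1$ is surjective on $\pi_1$;
\item if $p\mid j+1$, then $1-\tau_j$ is a $p$-local equivalence;
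\item after localizing at an odd prime $p$ we have $w\circ\ind_j\simeq w\circ\iota_j$, and this map is null if $p\nmid j+1$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\ind_j$ is $\iota_j$ composed with a self-map of $Z_j^{L-L}$. This self-map comes from the fiberwise map $S^L\to S^K\cong S^L$. In the coordinate given by a prong, it is the $C_{j+1}$-equivariant map $z\mapsto\bar z^{\,j}$ of the Riemann sphere. Its degree is $-j$, and its degree on the fixed points of each nontrivial subgroup is $1$. These degrees determine its class in the Burnside ring, which is therefore $1-[C_{j+1}]$. The free orbit $[C_{j+1}]$ acts on $\Sigma^\infty Z_{j+}$ by $\tau_j$. This proves the formula.

The group $\pi_1\Sigma^\infty\bbP^\infty_+=\bbZ/2$ is generated by $\eta$ on the bottom cell, and $\ind_1$ has degree $-1$ on that cell. This gives (1). The map $1-\tau_j$ is multiplication by $-j$ on integral homology, which gives (2). For (3), the map $w\iota_j\tau_j$ factors through an element of $\pi_1^s=\bbZ/2$. If $p\nmid j+1$ then $Z_j$ is $p$-locally a point, so $w\iota_j$ is null for the same reason.
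\end{proof}

\begin{cor}\label{structureY}
\begin{enumerate}
\item The fiber of $Y_\mu\to BG'$ is connected and equivalent to $\Omega_0^\infty\Theta_1^{-L}$. The monodromy on its homology is trivial.
\item $Y_\mu$ is the fiber of $w\circ\ind:X_1\times BG'\to\Omega^\infty\bbS^{-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
The map $Y_\mu\to BG'$ is pulled back from $e-\ind_1:\bM\times X_1\to\bQ$. After translation, this is an infinite loop map between connected spaces. It is surjective on $\pi_1$ by Lemma \ref{indexFormula}(1), so it is a principal fibration with connected fiber. Proposition \ref{cartesian} for $E=\{1\}$ identifies the fiber. Part (2) follows from \eqref{cofiber}, because $\bM$ is the only component of $\Omega^\infty\MT$ over $\bQ$.
\end{proof}

\subsection{The index map on homology}
We recall a theorem of Cohen--Lada--May \cite[\S I.4]{CLM}. Let $A$ be a connected space, and choose a homogeneous basis of $H_*(A,\bbF_p)$. Then
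\[ \bigoplus_m H_*(A^m\times_{S_m}ES_m,\bbF_p) \]
is the free graded-commutative algebra on the allowable iterated Dyer--Lashof operations applied to this basis. Which operations are allowable depends only on the degree of the basis element. The algebra $H_*(Q(A_+),\bbF_p)$ is obtained by inverting the class of a point. We call the grading by $m$ the weight.

\begin{lem}\label{freeHomology}
Take homology with $\bbF_p$ coefficients.
\begin{enumerate}
\item The map $\beta_j$ is a homology isomorphism in degrees $\le m_j/2$. For odd $p$ it is one in degrees $\le m_j$.
\item If $p\mid j+1$, then $\ind_j:X_j\to\bQ$ is surjective on homology, and
\[ P_{X_j}/P_{\bQ}=P_{Q(S^1\vee S^3\vee\cdots)}. \]
\end{enumerate}
\end{lem}

\begin{proof}
An allowable operation multiplies the weight by $p$ and the degree by at least $p$. Applied to the class of a point, it has degree at least $1$ if $p=2$, and at least $2p-3\geq p$ if $p$ is odd. So consider a monomial of degree $i$ that does not involve the class of a point as a factor. Its weight is at most $2i$, and at most $i$ for odd $p$. This proves (1).

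If $p\mid j+1$, then $H_*(Z_j)$ has one basis element in each degree, and those of even degree map to a basis of $H_*(\bbP^\infty)$. So $Q(\iota_j)$ is surjective on the homology of each component. The same holds for $\ind_j$ by Lemma \ref{indexFormula}(2). The ratio of the Poincar\'e series counts monomials in the operations on the basis elements of odd degree.
\end{proof}

\section{Proof of the pullback theorem}\label{sec:square}

\subsection{The topological stratum}
Following \cite{Tosteson}, let $\cH^{\rm top}_{g,\mu}$ be the space of triples $(C,D,s)$ of the following kind. The curve $C$ has genus $g$. The multiplicities of the divisor $D$ are the parts of $\mu$ greater than $1$. Finally $s$ is a nowhere zero continuous section of $J^1(\Omega^1_C(-D))$ whose $0$-jet $s_0$ is nonzero along $D$. Let $b$ be the number of points of $D$.

We write $\cM^{\Theta_1}(\Sigma_{g,b})$ for the moduli space of surfaces of genus $g$ with $b$ boundary circles, carrying a $\Theta_1$-structure that is fixed on the boundary.

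\begin{thm}[Tosteson {\cite[\S\S4--5]{Tosteson}}]\label{input}
\leavevmode
\begin{enumerate}
\item The jet map $\cH_{g,\mu}\to\cH^{\rm top}_{g,\mu}$ is an isomorphism on integral homology in degrees $\le N$.
\item The fiber of the prong map $\cH^{\rm top}_{g,\mu}\to BG'$ is the connected space $\cM^{\Theta_1}(\Sigma_{g,b})$. The identification removes a disc around each point of $D$.
\item The Pontryagin--Thom map from $\cM^{\Theta_1}(\Sigma_{g,b})$ to a component of $\Omega^\infty\Theta_1^{-L}$ is a homology isomorphism in degrees $\le\lfloor2g/3\rfloor-1$.
\end{enumerate}
\end{thm}

Part (3) is deduced there from \cite{RW,GMTW}. The proof of (1) in \cite[\S4.4]{Tosteson} is carried out over finite \'etale covers of the space of pairs $(C,D)$. It therefore also applies when the points of $D$ are labelled.

\subsection{Constructing the map}
Let $E$ be the set of parts of $\mu$. We put a $\Theta_E$-structure on the universal curve over $\cH^{\rm top}_{g,\mu}$.

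Choose a metric and a splitting of the jet bundle, and write $s=(s_0,s_1)$. Choose small disjoint discs around the points of $D$ on which $s_0$ has no zeros. Parametrize the disc at $x$ by $D(T_xC)$. Deform $s$ near these discs so that on each of them $s_1=0$ and $s_0$ is constant. The value of $s_0$ at a point $x$ of multiplicity $j$ is a nonzero element $t_x$ of $(T_x^*C)^{\otimes(j+1)}$, which we rescale to length one. All of these choices form contractible spaces, so we may add them to the data.

Away from $D$ we identify $\Omega^1_C(-D)$ with $\Omega^1_C$. Outside the discs, $s/|s|$ is then a $\Theta_1$-structure. On the boundary of the disc at $x$ it equals $t_x(v^{\otimes j})\in S(K)$. We extend it over the disc by $v\mapsto(v,t_x)\in D_j$.

The Pontryagin--Thom construction now gives a map
\[ \alpha:\cH^{\rm top}_{g,\mu}\to\Omega^\infty\Theta_E^{-L}. \]
The composite $\sigma\alpha$ forgets the structure, so it is the Madsen--Weiss map. For $j>1$, the $j$th component of $c\alpha$ depends only on the discs. It is the Pontryagin--Thom map of the finite set of their centers, labelled by the $t_x\in Z_j$, and this is $\beta_j$. Thus we have a commutative square
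\begin{equation}\label{PTsquare}
\begin{tikzcd}
\cH^{\rm top}_{g,\mu}\arrow[r,"\alpha"]\arrow[d,"\prong"'] & \Omega^\infty\Theta_E^{-L}\arrow[d]\\
BG'\arrow[r,"\beta"] & \prod_{j>1}Q(Z_{j+}),
\end{tikzcd}
\end{equation}
whose lower right corner is $\Omega^\infty(\Theta_E^{-L}/\Theta_1^{-L})$. The square commutes strictly if we model $\cH^{\rm top}_{g,\mu}$ by surfaces embedded in $\mathbb R^\infty$ with tubular neighborhoods, and $BG'$ by the corresponding space of embedded unions of discs.

By Proposition \ref{cartesian}, the pullback of the other three corners of \eqref{PTsquare} is
\[ \Omega^\infty\MT\times_{Q(\bbP^\infty_+)}\big(Q(Z_{1+})\times BG'\big). \]
The section $s_0$ has $m_1$ zeros, counted with sign. So $\cH^{\rm top}_{g,\mu}$ maps to the component $Y_\mu$ of this pullback.

On the algebraic stratum, $s_0$ vanishes transversely, and $s_1$ is its derivative at each zero. The structure map is therefore transverse to $Z_1\subseteq D_1$, with preimage the simple zeros, and its normal derivative is a positive scalar. Hence the composite $\cH_{g,\mu}\to Y_\mu\to X_1$ is $\beta_1\circ\prong$.

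\subsection{Comparing fibers}

\begin{proof}[Proof of Theorem \ref{square}]
We have constructed a map $\cH^{\rm top}_{g,\mu}\to Y_\mu$ over $BG'$. We identify its restriction to a fiber.

Fix a point of $BG'$, given by a union of discs in a half-space with boundary in the bounding hyperplane. By Theorem \ref{input}(2), the fiber of $\cH^{\rm top}_{g,\mu}$ is the space of $\Theta_1$-surfaces in the opposite half-space with the same boundary. On this fiber, $\alpha$ is the concatenation of two paths in $\Omega^{\infty-1}\Theta_E^{-L}$. The first is a fixed path $\delta$, defined by the discs, from the base point to the class of their boundary. The second runs from that class to the base point inside $\Omega^{\infty-1}\Theta_1^{-L}$. It is the Pontryagin--Thom map of Theorem \ref{input}(3).

Concatenation with $\delta$ maps the space of such second paths to the fiber of the right-hand map of \eqref{PTsquare}. This is a map of torsors under $\Omega^\infty\Theta_1^{-L}$, so it is an equivalence. By Corollary \ref{structureY}(1), the fiber of $Y_\mu$ is a single component of the target. The map on fibers is therefore a homology isomorphism in degrees $\le\lfloor2g/3\rfloor-1$.

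By the relative Serre spectral sequence, $\cH^{\rm top}_{g,\mu}\to Y_\mu$ is a homology isomorphism in degrees $\le\lfloor2g/3\rfloor-2$. Since $1\le N\le g/3-1$, we have $g\geq6$ and $N\le\lfloor2g/3\rfloor-2$. Theorem \ref{input}(1) finishes the proof.
\end{proof}

\section{Cohomology of $Y_\mu$}\label{sec:computation}

In \S\S\ref{subsec:LH}--\ref{subsec:Witt}, homology and cohomology have $\bbF_p$ coefficients.

\subsection{Many resonant zeros}\label{subsec:LH}

\begin{lem}\label{LerayHirsch}
Let $X\to\bQ$ be an infinite loop map from a connected space of finite type, surjective on $\pi_1$ and on homology. Let $B\to\bQ$ be any map from a connected space. Then
\[ H^*(B\times_{\bQ}X)=H^*(B)\otimes_{H^*(\bQ)}H^*(X). \]
This is a free $H^*(B)$-module, and its generators are counted by $P_X/P_{\bQ}$.
\end{lem}

\begin{proof}
The fibration $X\to\bQ$ is principal with connected fiber $\Phi$. Its homology Serre spectral sequence consists of $H_*(\Phi)$-modules, and $E^2=H_*(\bQ)\otimes H_*(\Phi)$ is generated by the bottom row. That row survives, by surjectivity. So the spectral sequence collapses, and $H^*(X)\to H^*(\Phi)$ is surjective. Lift a basis of $H^*(\Phi)$ to $H^*(X)$. By the Leray--Hirsch theorem, the lifts form a basis of $H^*(X)$ over $H^*(\bQ)$, and their pullbacks form a basis of $H^*(B\times_{\bQ}X)$ over $H^*(B)$.
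\end{proof}

We apply the lemma in two cases.
\begin{itemize}
\item For $p=2$, put $X=X_1$ and $G''=G'$.
\item For $p$ odd and $j$ resonant, put $X=X_1\times X_j$ and $G''=G'/G_j$.
\end{itemize}
In both cases let $Y^+:=\bM\times_{\bQ}(X\times BG'')$.

\begin{prop}\label{manyZeros}
We have
\[ H^*(Y^+)=H^*(\bM)\otimes_{H^*(\bQ)}H^*(X\times BG''). \]
This is a free module over $H^*(\bM)\otimes H^*(G'')$, with generators counted by $P_X/P_{\bQ}$. For $p=2$ we have $Y_\mu=Y^+$. For odd $p$, the map $Y_\mu\to Y^+$ is a homology isomorphism in degrees $<m_j$.
\end{prop}

\begin{proof}
By Lemmas \ref{indexFormula}(1) and \ref{freeHomology}(2), the map $\ind:X\to\bQ$ satisfies the hypotheses of Lemma \ref{LerayHirsch}. The space $Y^+$ is its pullback along
\[ e-\ind:\bM\times BG''\to\bQ. \]
This gives freeness, and it gives $H^*(Y^+)=H^*(\bM\times BG'')\otimes_{H^*(\bQ)}H^*(X)$.

We compare this tensor product with the one in the statement. Each is the largest quotient of $H^*(\bM\times X\times BG'')$ on which a certain pair of maps to $\bQ$ induce the same homomorphism. The algebra homomorphisms from the Hopf algebra $H^*(\bQ)$ to a graded-commutative algebra form a group. So such a quotient depends only on the difference of the two maps. In both cases the difference is $(a,x,y)\mapsto e(a)-\ind(x)-\ind(y)$.

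For odd $p$, the map $Y_\mu\to Y^+$ is the base change of $Y^+\to X_j\times BG''$ along $\beta_j$. This fibration has trivial monodromy, as in Corollary \ref{structureY}(1). The relative homology of $\beta_j$ vanishes in degrees $\le m_j$ by Lemma \ref{freeHomology}(1). The relative Serre spectral sequence gives the same vanishing for $Y_\mu\to Y^+$.
\end{proof}

\subsection{Few resonant zeros}\label{subsec:J}
In this subsection and the next, $p$ is odd and $m_j<p$ for all resonant $j$. Write $G'=G_{\rm res}\times G_{\rm non}$, where $G_{\rm res}$ is the product of the resonant factors. Let $r$ be the number of resonant zeros. The group $G_{\rm res}$ has a normal subgroup
\[ A=C_{n_1}\times\dots\times C_{n_r},\qquad p\mid n_a\text{ for all }a, \]
whose index is prime to $p$. \emph{This is the only use of the hypothesis on the $m_j$.} Let $\rho$ be the representation of $G_{\rm res}$ on the sum of the tangent lines at the resonant zeros.

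Fix an integer $\ell$ that generates $(\bbZ/p^2)^\times$. Let $SG$ be the component of degree one in $QS^0$, which we identify with $Q_0S^0$ by translation. We localize $U$, $BU$ and $SG$ at $p$. We need two classical theorems.
\begin{enumerate}
\item[(J1)] The adjoint $\Sigma\bbP^\infty_+\to Q_0S^0$ of the circle transfer is the complex reflection map $\Sigma\bbP^\infty_+\to U$ followed by $J:U\to SG$ \cite{Mukai,MMM}. By Bott periodicity, $w:\bbP^\infty\to\Omega SG$ is thus $\Omega J$ applied to the class of $L$ in $\bbZ\times BU\simeq\Omega U$.
\item[(J2)] Let $J_p$ be the fiber of $\psi^\ell-1:BU\to BU$, with connecting map $\partial:U\to J_p$. There is an equivalence $SG\simeq J_p\times\Cok$ under which $J$ becomes $(\partial,*)$. This is Sullivan's splitting; see \cite[\S V.4]{MayRing}.
\end{enumerate}
Conventions may change (J1) by a sign or by complex conjugation, and neither affects what follows. Statement (J2) is often given for $BO$. The two forms agree because $\psi^\ell-1$ is an equivalence on the complementary factor of $BU$.

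Let $\varphi:=\ell\psi^\ell-1:BU\to BU$, and let $F$ be the pullback
\begin{equation}\label{defF}
\begin{tikzcd}
F\arrow[r]\arrow[d] & BU\arrow[d,"\varphi"]\\
BG_{\rm res}\arrow[r,"\rho-r"] & BU.
\end{tikzcd}
\end{equation}

\begin{prop}\label{splitting}
There is a mod $p$ homology isomorphism
\[ Y_\mu\to X_1\times BG_{\rm non}\times F\times\Omega^2\Cok \]
over $X_1\times BG'$.
\end{prop}

\begin{proof}
Let $W=\Omega^\infty\bbS^{-1}_{(p)}\simeq\Omega SG$, which is simply connected. Let $Y'$ be the fiber of $w\circ\ind:X_1\times BG'\to W$. Corollary \ref{structureY}(2) gives a map $Y_\mu\to Y'$ over $BG'$. On fibers it is the map of identity components induced by
\[ \fib(\Sigma^\infty Z_{1+}\to\bbS^{-1})\to\fib(\Sigma^\infty Z_{1+}\to\bbS^{-1}_{(p)}). \]
This is a $p$-local equivalence, so $Y_\mu\to Y'$ is a mod $p$ homology isomorphism.

By Lemma \ref{indexFormula}(3), the nonresonant summands of $w\circ\ind$ are null. Hence
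\[ Y'\simeq X_1\times BG_{\rm non}\times\fib(f), \]
where $f:BG_{\rm res}\to W$ is the sum of the maps $w\iota_j\beta_j$ over resonant $j$.

We claim that $f\simeq\Omega J\circ\rho$. On $BA$, the map $f$ is the sum of $w$ applied to the $r$ tangent lines. Addition in $W$ is homotopic to composition of loops, which $\Omega J$ preserves. So the claim holds on $BA$ by (J1). Now $\Sigma^\infty BG_{{\rm res}+}$ is $p$-locally a retract of $\Sigma^\infty BA_+$, by the transfer. Thus $[BG_{\rm res},W]\to[BA,W]$ is injective, and the claim follows.

By (J2), we get $\fib(f)\simeq\fib(\Omega\partial\circ\rho)\times\Omega^2\Cok$. The first factor is the pullback of $\Omega^2(\psi^\ell-1)$ along $\rho$. Under Bott periodicity, $\Omega^2(\psi^\ell-1)$ is the self-map $\ell\psi^\ell-1$ of $\bbZ_{(p)}\times BU$. On $\pi_0$ it is multiplication by the unit $\ell-1$. Translating to the identity component identifies the first factor with $F$.
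\end{proof}

\subsection{The Adams operation and Witt vectors}\label{subsec:Witt}
Let $R=H^*(BU)=\bbF_p[c_1,c_2,\dots]$, and let $\nu_i\in R$ be the $i$th power sum of the Chern roots. Write $R_\varphi$ for $R$ viewed as a module over itself through $\varphi^*$.

\begin{lem}\label{Witt}
The classes $\nu_i$ with $i\in I_p$ are part of a set of polynomial generators of $R$. As graded $R$-modules,
\[ R_\varphi\cong R/(\nu_i\mid i\in I_p)\otimes\Gamma_p. \]
\end{lem}

\begin{proof}
The ring $R$ is the coordinate ring of the multiplicative group of power series $c(t)=1+c_1t+\cdots$. In these terms $\varphi$ is the endomorphism
\[ c(t)\mapsto c(\ell t)^\ell/c(t). \]
Let $\mathrm{AH}$ be the Artin--Hasse exponential. Every such series has a unique factorization
\[ c(t)=\prod_{p\nmid i}\prod_{n\geq0}\mathrm{AH}(a_{i,n}t^{ip^n}). \]
This identifies the group with a product, indexed by $i$, of additive groups of $p$-typical Witt vectors $(a_{i,0},a_{i,1},\dots)$ \cite[Chapter V]{Serre}. In particular $R=\bbF_p[a_{i,n}]$ with $|a_{i,n}|=2ip^n$. The coefficient of $t^i$ in $tc'(t)/c(t)$ gives $\nu_i=\pm ia_{i,0}$.

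The substitution $t\mapsto\ell t$ acts on the $i$th factor by $[\ell]^i$, where $[\ell]\in\bbZ_p$ is the Teichm\"uller lift. So $\varphi$ acts on that factor by
\[ \ell[\ell]^i-1\in\bbZ_p. \]
This number is congruent to $\ell^{i+1}-1$ modulo $p$, so it is a unit unless $i\in I_p$. For $i\in I_p$ it equals $\ell[\ell]^{-1}-1$. This has valuation exactly one, because $\ell^{p-1}\not\equiv1\bmod p^2$.

In characteristic $p$, multiplication by $p$ on Witt vectors is
\[ (a_0,a_1,\dots)\mapsto(0,a_0^p,a_1^p,\dots). \]
So after composing with a graded automorphism of $R$, the map $\varphi^*$ fixes $a_{i,n}$ for $i\notin I_p$, and for $i\in I_p$ it sends
\[ a_{i,0}\mapsto0,\qquad a_{i,n+1}\mapsto a_{i,n}^p. \]
Thus $R_\varphi$ is free over $R/(\nu_i\mid i\in I_p)$. A basis consists of the monomials in the $a_{i,n}$, for $i\in I_p$, with all exponents less than $p$. Their degrees are those of a basis of $\Gamma_p$.
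\end{proof}

We also use Munkholm's collapse theorem \cite{Munkholm}. Let $p$ be odd, and let $B_1\to B_0\leftarrow B_2$ be maps of simply connected spaces whose mod $p$ cohomology rings are polynomial and of finite type. Then, as graded vector spaces,
\[ H^*(B_1\times_{B_0}B_2)\cong\Tor_{H^*(B_0)}(H^*(B_1),H^*(B_2)). \]

\begin{prop}\label{cohomologyF}
We have $H^*(F)\cong\Kos(G_{\rm res})\otimes\Gamma_p$. The kernel of $H^*(G_{\rm res})\to H^*(F)$ is $(s_i\mid i\in I_p)$.
\end{prop}

\begin{proof}
We have $\rho^*\nu_i=\pm s_i$, since this holds on $A$ and restriction to $A$ is injective. By Lemma \ref{Witt}, the Eilenberg--Moore spectral sequence of \eqref{defF} therefore has
\[ E_2=\Tor_R(H^*(G_{\rm res}),R_\varphi)\cong\Kos(G_{\rm res})\otimes\Gamma_p. \]
It suffices to show that it collapses. The statement about the kernel then follows because $\Tor_0=H^*(G_{\rm res})/(s_i)\otimes\Gamma_p$ injects into $H^*(F)$.

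First replace $G_{\rm res}$ by $A$, and call the pullback $F_A$. Let $T=(S^1)^r$, and let $n:T\to T$ raise the $a$th coordinate to the power $n_a$. Then $BA$ is the fiber of $Bn$. So $F_A$ is the pullback of
\[ BT\xrightarrow{\ (\rho-r,\,Bn)\ }BU\times BT\xleftarrow{\ (\varphi,\,*)\ }BU, \]
where $\rho$ now denotes the standard representation of $T$. The map $Bn$ is zero on reduced mod $p$ cohomology, because $p$ divides each $n_a$. Munkholm's theorem gives
\[ H^*(F_A)\cong\Tor_R(H^*(BT),R_\varphi)\otimes\Lambda[u_1,\dots,u_r],\qquad|u_a|=1. \]
Since $H^*(A)=H^*(BT)\otimes\Lambda[u_1,\dots,u_r]$ as an $R$-module, the right side is the $E_2$ page for $F_A$. It is finite dimensional in each total degree. Hence the spectral sequence for $F_A$ collapses.

Finally, $H^*(G_{\rm res})$ is an $R$-module summand of $H^*(A)$, by the transfer. So the $E_2$ page for $F$ injects into the one for $F_A$, and the spectral sequence for $F$ collapses as well.
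\end{proof}

\subsection{The fundamental group}

\begin{prop}\label{characters}
There is an exact sequence
\[ 0\to\Hom(G_\mu,\bbC^*)/\langle\chi\rangle\to H^2(Y_\mu,\bbZ)\to\bbZ/12\to0, \]
and $\lambda$ maps to a generator of $\bbZ/12$.
\end{prop}

\begin{proof}
By Corollary \ref{structureY}(2), the homotopy groups of $Y_\mu$ are finite. So $H^2(Y_\mu,\bbZ)$ is the character group of $\pi_1Y_\mu$. The same corollary gives an exact sequence
\[ \pi_2X_1\to\pi_3^s\to\pi_1Y_\mu\to G_1^{\rm ab}\times G'\to\pi_2^s. \]
We have $\pi_3^s=\bbZ/24$ and $\pi_2X_1=\pi_2^s\oplus\pi_2^s(BC_2)=(\bbZ/2)^2$. The class $\eta^2$ maps to $\eta^3\ne0$. So the cokernel of the first map is $\bbZ/12$.

The last map factors through $\pi_1\bQ=\bbZ/2$. This group maps isomorphically to $\pi_2^s$ by $w$, and to $\pi_1^s$ by $\bbP^\infty\to*$. By Lemma \ref{indexFormula}, the composite $BG_\mu\to\bQ\to QS^0$ classifies the covering of zeros minus the covering of prongs. So the last map is $\chi$. It is nontrivial on the central factor $G_1^{\rm ab}=(\bbZ/2)^2$. Hence $\ker\chi$ is a direct factor of $G_1^{\rm ab}\times G'$, and its character group is $\Hom(G_\mu,\bbC^*)/\langle\chi\rangle$. This gives the exact sequence.

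It remains to restrict $\lambda$ to $\Phi=\Omega_0^\infty\bbS^{-2}$. The map $\Phi\to Y_\mu\to\bM$ comes from \eqref{cofiber}. By the Hurewicz theorems, the homology sequence of the pair $(\bM,\Phi)$ contains the extension
\[ 0\to\pi_2\bM\to\pi_2\bQ\to\pi_1\Phi\to0,\qquad\text{that is,}\qquad 0\to\bbZ\to\bbZ\oplus\bbZ/2\to\bbZ/24\to0. \]
The restriction of $\lambda$ is the class of this extension, viewed as a character $\bbZ/24\to\bbQ/\bbZ$. The kernel of that character is the image of the torsion subgroup of the middle term. So the character has order $12$.
\end{proof}

\subsection{Conclusions}
We now deduce the theorems of the introduction.

\begin{proof}[Proof of Theorems \ref{modTwo} and \ref{oddPrimes}(1)]
Combine Theorem \ref{square} with Proposition \ref{manyZeros}. In the stated degrees we may replace $\bM$ by $\cM_g$. By Lemma \ref{freeHomology}(1), we may also replace $X\times BG''$ by $BG_\mu$, since $N\le m_1/2$. This gives the isomorphism of rings.

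For the module structure, use Lemma \ref{freeHomology}(2). For $p=2$ we have $P_X/P_{\bQ}=P_{Q(S^1\vee S^3\vee\cdots)}$ and $G''=G_\mu/G_1$. For odd $p$ there is the further factor $P_{X_1}$, and $G_1\times G''=G_\mu/G_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oddPrimes}(2) and Remark \ref{labelled}]
By Theorem \ref{square}, Propositions \ref{splitting} and \ref{cohomologyF}, and Lemma \ref{freeHomology}(1), in the stable range we have
\[ H^*(\cH_{g,\mu})\cong H^*(G_1\times G_{\rm non})\otimes\Kos(G_{\rm res})\otimes\Gamma_p\otimes H^*(\Omega^2\Cok). \]
At a nonresonant zero the class $\psi$ vanishes modulo $p$. So the classes $s_i$ are pulled back from $G_{\rm res}$, and the first two factors form $\Kos(G_\mu)$. The kernel of $\prong^*$ is given by Proposition \ref{cohomologyF}.

If the higher zeros are labelled, replace $G'$ by $\prod_{j>1}C_{j+1}^{m_j}$ throughout. The proofs of Theorems \ref{square} and \ref{modTwo} do not change. In \S\ref{subsec:J} we then have $G_{\rm res}=A$, so no condition on the $m_j$ is needed.
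\end{proof}

\begin{proof}[Proof of Theorem \ref{picard}]
In this range $c_1:\Pic(\cH_{g,\mu})\to H^2(\cH_{g,\mu},\bbZ)$ is an isomorphism, by the last proposition of \cite[\S5]{Tosteson}. By Theorem \ref{square} and Proposition \ref{characters}, it remains to express $12\lambda$ as a character.

Let $\Psi_j$ be the class of the tensor product of the cotangent lines at the zeros of order $j$. Then $(j+1)\Psi_j=0$ and $\Psi=\sum_j\Psi_j$. The divisor of the universal differential represents the relative canonical class. So Mumford's relation gives
\[ 12\lambda=\kappa_1=\sum_jj\Psi_j=-\Psi. \]

For the principal stratum, $\Hom(G_\mu,\bbC^*)=(\bbZ/2)^2$ is generated by $\Psi$ and the sign $\epsilon$ of the action on the zeros. The sign of the action on the prongs is $\Psi$, so $\chi=\epsilon+\Psi$. The quotient is generated by $\lambda$, and $12\lambda=\Psi$ has order $2$.
\end{proof}

\end{document}
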